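\documentclass[11pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\E}{\mathrm{e}}
\newcommand{\Op}{\mathcal{H}}
\newcommand{\pL}{\mathcal{L}}
\newcommand{\HN}{\mathcal{H}^{\varepsilon}_{\alpha,N}}
\newcommand{\lN}{\lambda^{\varepsilon}_{\alpha,N}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\sign}{sign}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[A short proof of the initial length scale estimate]
{Weak random abstract perturbations: a short proof of the initial length scale estimate}
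\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{random Hamiltonian, weak disorder, quadratic form, Poincar\'e inequality,
Combes--Thomas estimate}
\subjclass[2020]{35P15, 60H25, 82B44}

\begin{abstract}
Borisov, Golovina and Veseli\'c proved a lower bound for the ground state energy, and from
it an initial length scale estimate, for Schr\"odinger operators in a layer with a weak,
non-monotone and possibly non-local random perturbation. We give a short proof under the
same hypotheses. The lower bound follows from the positivity of a $2\times2$ matrix
attached to one cell and from the Poincar\'e inequality. On a box of size $N$ it holds for
couplings $\e$ up to order $N^{-1}$ rather than $N^{-4}$, and the Green function decays
in an energy window of width of order $\e^2$. Both orders are optimal.
\end{abstract}

\maketitle

\section{Introduction}

A proof of Anderson localization by multiscale analysis starts from the statement that,
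with high probability, the Green function on one large box decays exponentially. Near the
bottom of the spectrum this is obtained by showing that typical disorder lifts the lowest
eigenvalue of the box. Such lifting is well understood when the operator increases with
each random variable. It is less evident when the perturbation has no sign and its effect
appears only at second order.

Borisov, Golovina and Veseli\'c \cite{BGV} treated the latter situation in great
generality. In the $k$th cell of a lattice they perturb $-\Delta+V_0$ by
$\pL(\e\omega_k)$, where $\pL(t)=t\pL_1+t^2\pL_2+O(t^3)$ is any symmetric family of
operators from $H^2$ to $L_2$. They assume that the lowest eigenvalue $\Lambda_0$ of one
cell does not move at first order in $t$ and moves up at second order. Their central
theorem says that the lowest eigenvalue of a box of $N^n$ cells satisfies
\begin{equation}\label{eq:intro}
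\lambda^\e_N(\omega)-\Lambda_0\ge\frac{c_2\e^2}{N^n}\sum_k\omega_k^2
\qquad\text{if $N\ge N_1$ and $0<\e<c_1N^{-4}$}.
\end{equation}
The initial length scale estimate is deduced from it.

We prove these results without applying perturbation theory to the large box. In one cell
we split a function into a multiple of the ground state and an orthogonal remainder. The
hypothesis then says that a quadratic form in the sizes of these two parts is positive
definite. Summing over the cells, we obtain the form inequality
\begin{equation}\label{eq:intro2}
\Op^\e_N(\omega)-\Lambda_0\ge
c\Big(-\Delta+V_0-\Lambda_0+\e^2\sum_k\omega_k^2\chi_{\square_k}\Big)
\end{equation}
for all small $\e$, whatever the value of $N$. The random potential on the right is
non-negative, and \eqref{eq:intro} follows from the Poincar\'e inequality.

\subsection*{History and earlier results}

\subsubsection*{Weak disorder in waveguides and layers}
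The proof in \cite{BGV} extends that of \cite{BV} for wiggled waveguides. A
non-self-adjoint Birman--Schwinger principle gives an implicit equation for the
eigenvalue. This equation is expanded to third order, and the second order term, which
couples all cells, is bounded through an auxiliary variational problem. The reduced
resolvent of the box has norm of order $N^2$ and occurs twice in the remainder, which
forces $\e<c_1N^{-4}$. The same scheme is used in \cite{Bor,BTV} for perturbations that
push the spectrum down, a case we do not consider. For monotone random Robin conditions, a
bound similar to \eqref{eq:intro} was recently derived in \cite[Lemma~7.1]{ACNT} from a
form version of Temple's inequality.

\subsubsection*{Comparison with monotone models}
The idea of proving an inequality like \eqref{eq:intro2} cell by cell is due to Klopp and
Nakamura \cite[Section~2]{KN1}, and theirs is the closest earlier argument. They treat
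sign-changing potentials which depend linearly on the random variable and lift the cell
eigenvalue at first order. A comparison of this kind also appears for the random
displacement model in \cite{KLNS}, and a Poincar\'e type inequality is used for ground
state bounds in \cite{KN2}. Our contribution is to observe that the hypotheses of
\cite{BGV} yield such a comparison directly, although the lifting is of second order and
the perturbation may be non-local and as strong as the Laplacian.

\subsubsection*{Standard tools}
Lemma~\ref{lm:form} adapts the classical fact that a relatively bounded symmetric
operator is relatively form bounded, cf.\ \cite[Chapter~VI, \S1]{Kato}. The decay estimate
uses the exponential weights of Combes and Thomas \cite{CT} in the manner of Agmon
\cite{Ag}; for square root decay rates see also \cite{BCH}. We take from \cite{BGV} the
observation that the weight can be normalized separately in each cell. The final large
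deviation step is the usual one, also followed there.

\subsection*{Innovations}
\begin{itemize}
\item The proof of \eqref{eq:intro} consists of three short lemmas. It uses no resolvent
of the box, no eigenvalue expansion and no Temple inequality.
\item The bound \eqref{eq:intro} holds for every $N$ and for $\e\le c_1/N$.
\item We reach an energy window of order $\e^2$. In \cite{BGV} the order $\e^{17/8}$ is
obtained, and $\e^2$ is named as the expected one.
\item The Combes--Thomas estimate needs neither a weight adapted to the boundary
conditions nor positivity of the Green function.
\end{itemize}

\section{Formulation of problem and main results}\label{s:results}

Write $x=(x',x_{n+1})$ for the points of the layer $\Pi:=\RR^n\times(0,d)$, $n\ge1$. Fix a
lattice $\Gamma\subset\RR^n$ with basis $e_1,\dots,e_n$, and put
\[
\square':=\Big\{\sum_i a_ie_i:\ 0<a_i<1\Big\},\qquad \square:=\square'\times(0,d),\qquad
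\square_k:=\square+(k,0),\quad k\in\Gamma.
\]
A \emph{block} with sides $l_1,\dots,l_n\in\NN$ is a set
$G=\{\alpha+\sum_ia_ie_i:\ a_i=0,\dots,l_i-1\}$ with $\alpha\in\Gamma$. We let $\Pi_G$ be
the interior of $\bigcup_{k\in G}\overline{\square_k}$. If all sides equal $N$, we write
$\Gamma_{\alpha,N}$ and $\Pi_{\alpha,N}$. The restriction of a function $u$ to
$\square_k$, translated to $\square$, is denoted by $u_k$. Norms and scalar products
without subscript are those of $L_2$, and forms are linear in the first argument.

Let $V_0=V_0(x_{n+1})$ be real, measurable and bounded. On each of the two components of
$\partial\Pi$ fix either the Dirichlet or the Neumann condition, and abbreviate this choice
by $\mathcal Bu=0$. The single site perturbation is
\[
\pL(t)=t\pL_1+t^2\pL_2+t^3\pL_3(t),\qquad |t|\le t_0,
\]
where $\pL_1,\pL_2,\pL_3(t)\colon H^2(\square)\to L_2(\square)$ are symmetric and bounded
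uniformly in $t$. Symmetry will be needed only on the subspace
\[
D:=\{u\in H^2(\square):\ \mathcal Bu=0\text{ on }\partial\square\cap\partial\Pi\}.
\]
For $\omega\in[-1,1]^\Gamma$ define the operator $\HN=\HN(\omega)$ in
$L_2(\Pi_{\alpha,N})$ by
\[
(\HN u)_k=\big(-\Delta+V_0+\pL(\e\omega_k)\big)u_k,\qquad k\in\Gamma_{\alpha,N}.
\]
Its domain consists of the $H^2$ functions with $\mathcal Bu=0$ on $\partial\Pi$ and the
Neumann condition on the lateral boundary. Its lowest eigenvalue is $\lN=\lN(\omega)$.

This operator is self-adjoint for $\e\le\e_0$, with $\e_0>0$ independent of $\alpha$, $N$
and $\omega$. We recall the standard reason. On a bounded convex domain the Neumann
Laplacian has its domain in $H^2$ \cite[Theorem~3.2.1.3]{Gr}, so
$\|\nabla^2u\|\le C\|\Delta u\|$ for Neumann functions on $\square'$. This inequality is
invariant under dilations. By separation of variables the unperturbed operator is
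self-adjoint on the above domain, and $\|u\|_{H^2}\le C(\|\Delta u\|+\|u\|)$ there,
uniformly in $N$. The Kato--Rellich theorem then applies.

Let $\Op_\square$ be the unperturbed operator on the single cell $\square$, and let
$\Lambda_0<\Lambda_1$ be its two lowest eigenvalues. Then $\Lambda_0$ is also the lowest
eigenvalue of $-d^2/dx_{n+1}^2+V_0$ on $(0,d)$ with the condition $\mathcal Bu=0$, and the
ground state $\psi_0$ depends on $x_{n+1}$ only. We assume throughout the two hypotheses of
\cite{BGV}.
\begin{itemize}
\item[(A1)] $(\pL_1\psi_0,\psi_0)=0$.
\item[(A2)] If $U\perp\psi_0$ solves $(\Op_\square-\Lambda_0)U=\pL_1\psi_0$, then
$c_0:=(\pL_2\psi_0,\psi_0)-(U,\pL_1\psi_0)>0$.
\end{itemize}
Neither depends on the normalization of $\psi_0$, and we take
$\|\psi_0\|_{L_2(\square)}=1$. The constants $c_1,c_2,c_5$ below, and the generic positive
constants $c,C$, depend only on $\square$, $V_0$, $\mathcal B$ and the family $\pL$.

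\begin{theorem}\label{th:lower}
There are $c_1,c_2\in(0,1]$ such that for all $\alpha\in\Gamma$, $N\in\NN$,
$\omega\in[-1,1]^\Gamma$ and $0<\e\le c_1$
\begin{equation}\label{eq:lower}
\lN(\omega)-\Lambda_0\ge\frac{c_2\min\{\e^2,N^{-2}\}}{N^n}
\sum_{k\in\Gamma_{\alpha,N}}\omega_k^2 .
\end{equation}
In particular, the inequality in \eqref{eq:intro} holds whenever $0<\e\le c_1/N$.
\end{theorem}

In the next statements $B_1,B_2$ are arbitrary non-empty measurable subsets of
$\Pi_{\alpha,N}$, and $\chi_{B_j}$ are their characteristic functions.

\begin{theorem}\label{th:CT}
There is $c_5>0$ with the following property. If $0<\e\le c_1$, $\lambda\le\Lambda_0+1$
and $0<\delta\le\min\{1,\dist(\lambda,\sigma(\HN))\}$, then
\[
\|\chi_{B_1}(\HN-\lambda)^{-1}\chi_{B_2}\|\le\frac2\delta\,\E^{-\theta\dist(B_1,B_2)}
\]
with $\theta=c_5\delta$. If moreover $\lambda<\lN$, this holds with
$\theta=c_5\sqrt\delta$.
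\end{theorem}

Now let the $\omega_k$ be independent with a common distribution $\mu$ on $[-1,1]$ which
is not concentrated at $0$. Put
\[
m:=\EE(\omega_0^2),\qquad c_3:=\frac2{\sqrt{c_2}},\qquad c_4:=\frac{m^2}2,\qquad
J_N:=\Big[\frac{c_3}{\EE(|\omega_0|)N^{1/4}},\ \frac{c_1}{N^{1/\gamma}}\Big],
\]
where $\gamma>4$ is a real parameter. The interval $J_N$ is non-empty for large $N$.

\begin{theorem}\label{th:prob}
For $0<\e\le c_1$ and every real $K\in[1,N]$,
\begin{equation}\label{eq:probK}
\PP\big(\lN-\Lambda_0\le c_2m\min\{\e^2,K^{-2}\}\big)\le(N/K)^n\E^{-c_4K^n}.
\end{equation}
In particular, for $\e\in J_N$,
\begin{equation}\label{eq:probN}
\PP\big(\lN-\Lambda_0\le4N^{-1/2}\big)\le N^{n(1-1/\gamma)}\E^{-c_4N^{n/\gamma}}.
\end{equation}
\end{theorem}

\begin{theorem}[Initial length scale estimate]\label{th:ILSE}
Let $\e\in J_N$. With probability at least $1-N^{n(1-1/\gamma)}\E^{-c_4N^{n/\gamma}}$ we
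have, for all $\lambda\le\Lambda_0+\frac1{2\sqrt N}$ and all $B_1,B_2$,
\[
\|\chi_{B_1}(\HN-\lambda)^{-1}\chi_{B_2}\|\le2\sqrt N\,\E^{-c_5N^{-1/4}\dist(B_1,B_2)}.
\]
\end{theorem}

\begin{corollary}\label{cor}
Let $0<\e\le c_1$, $N\ge1/\e$ and $c_6:=c_2m/2$. With probability at least
$1-(\e N)^n\E^{-c_4\e^{-n}}$ we have, for all $\lambda\le\Lambda_0+c_6\e^2$ and all
$B_1,B_2$,
\[
\|\chi_{B_1}(\HN-\lambda)^{-1}\chi_{B_2}\|\le
\frac2{c_6\e^2}\,\E^{-c_5\sqrt{c_6}\,\e\dist(B_1,B_2)}.
\]
\end{corollary}

\begin{remark}[The original statements]
We use the numbering of the arXiv version of \cite{BGV}. Theorem~\ref{th:lower} contains
Theorem~2.1 there. Theorems~2.5 and~2.6 there concern integers $\gamma\ge17$ and couplings
in
\[
I_N=\Big[\frac{c_3}{\EE(|\omega_0|)N^{1/4}},\ \frac{c_1}{N^{4/\gamma}}\Big]\subset J_N .
\]
Since $\frac14-\frac4{17}=\frac1{68}$, this interval is non-empty once
$N^{1/68}\ge c_3/(c_1\EE(|\omega_0|))$. The two theorems are \eqref{eq:probN} with the
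smaller threshold $N^{-1/2}$, and Theorem~\ref{th:ILSE} with the smaller decay rate
$c_5N^{-1/2}$. Theorem~\ref{th:CT} covers the energies $\lambda\in[\Lambda_0,\Lambda_0+1]$
to which the proof of the Combes--Thomas bound in \cite[Section~5]{BGV} is restricted.
\end{remark}

\begin{remark}[Optimality]
By (A1), the trial function $\psi_0$ gives $\lN\le\Lambda_0+C\e^2$ for every $\omega$.
Hence the window in Corollary~\ref{cor} has the largest possible order. Next let $N\ge2$,
and take $\omega_k=0$ in the first $\lfloor N/2\rfloor$ slices of cells in the direction
$e_1$ and $\omega_k=1$ elsewhere. A trial function $\eta(x')\psi_0$ supported in the
unperturbed part gives $\lN\le\Lambda_0+CN^{-2}$, while the mean of the $\omega_k^2$ is at
least $1/2$. So the factor $\min\{\e^2,N^{-2}\}$ in \eqref{eq:lower} is sharp up to a
constant.
\end{remark}

After two examples in Section~\ref{s:examples}, we prove Theorem~\ref{th:lower} in
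Section~\ref{s:lower}, Theorem~\ref{th:CT} in Section~\ref{s:CT}, and the probabilistic
statements in Section~\ref{s:prob}. No result of \cite{BGV} is used.

\section{Examples covered by the general model}\label{s:examples}

Conditions (A1) and (A2) are discussed in \cite[Section~3]{BGV} for potentials, magnetic
fields, metrics, integral operators and boundary deformations. We comment only on the two
cases for which separate theorems are stated there.

\subsection{Linear perturbations}
Let $\pL_1=\pL_3=0$ and $(\pL_2\psi_0,\psi_0)>0$. With $g=\e^2$ and $\eta_k=\omega_k^2$, the
perturbation in the $k$th cell is $g\eta_k\pL_2$. By Theorem~\ref{th:lower} the lowest
eigenvalue is lifted by at least $c_2gN^{-n}\sum_k\eta_k$ for $g\le c_1^2N^{-2}$. The range
in \cite{BGV} is $g<c_1^2N^{-8}$.

\subsection{Operators in the whole space}
All statements and proofs remain valid in $L_2(\RR^n)$. One omits the variable $x_{n+1}$
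and takes $V_0=0$, $\Lambda_0=0$ and $\psi_0$ constant.

\section{Deterministic lower bound}\label{s:lower}

For a block $G$ let $Q_G$ be the space of functions in $H^1(\Pi_G)$ that vanish on the
Dirichlet part of $\partial\Pi$, and put
\[
q_G(u,v):=(\nabla u,\nabla v)+((V_0-\Lambda_0)u,v),\qquad q_G[u]:=q_G(u,u).
\]
The variational characterization of $\Lambda_0$, applied for each fixed $x'$, gives
$q_G[u]\ge\|\nabla_{x'}u\|^2$. Also, $q_G[u]+\|u\|^2$ is equivalent to $\|u\|_{H^1}^2$,
uniformly in $G$. For the single cell $\square$ we write $Q$ and $q$. Thus $q$ is the form
of $\Op_\square-\Lambda_0$.

\subsection{Passage to quadratic forms}

\begin{lemma}\label{lm:form}
For $|t|\le t_0$ there is a Hermitian form $\ell^t$ on $Q$ such that
$|\ell^t(u,v)|\le C|t|\,\|u\|_{H^1}\|v\|_{H^1}$, and $\ell^t(u,v)=(\pL(t)u,v)$ whenever
$u\in D$ and $v\in Q$.
\end{lemma}

\begin{proof}
Write $\pL=\pL(t)$ and $A=\Op_\square-\Lambda_0+1$. The domain of $A$ lies in $D$, and on
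it $\|\pL u\|\le C|t|\,\|Au\|$. Let $P_j$ be the orthogonal projection onto the span $E_j$
of the first $j$ eigenfunctions of $A$. By linear algebra, the maximum of
$|(\pL u,u)|/(Au,u)$ over $E_j\setminus\{0\}$ equals $|\nu|$, where $P_j\pL u=\nu Au$ for
some non-zero $u\in E_j$. Taking norms in this equation gives $|\nu|\le C|t|$.

Now $(Au,u)=q[u]+\|u\|^2$, and $P_ju\to u$ in $Q$ for every $u\in Q$. Therefore the
Hermitian form $(\pL u,v)$ extends from $\bigcup_jE_j$ to a form $\ell^t$ on $Q$ with the
stated bound. For $u\in D$ and $v\in\bigcup_jE_j$, the symmetry of $\pL$ on $D$ gives
\[
\ell^t(u,v)=\lim_{j\to\infty}(P_ju,\pL v)=(u,\pL v)=(\pL u,v).
\]
By density this holds for all $v\in Q$.
\end{proof}

\subsection{The estimate in one cell}
Put $h^t:=q+\ell^t$. The next lemma is the only step of the proof that uses (A1) and (A2).

\begin{lemma}\label{lm:cell}
There is $t_1\in(0,t_0]$ such that $h^t[u]\ge c\big(q[u]+t^2\|u\|^2\big)$ for all $u\in Q$
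and $|t|\le t_1$.
\end{lemma}

\begin{proof}
Write $u=\zeta\psi_0+v$ with $\zeta\in\mathbb C$ and $v\perp\psi_0$, and set
\[
X:=|t\zeta|,\qquad Y:=q[v]^{1/2}=q[u]^{1/2},\qquad
a:=(\pL_2\psi_0,\psi_0),\qquad b:=q[U]^{1/2}.
\]
From $q[v]\ge(\Lambda_1-\Lambda_0)\|v\|^2$ we get $\|v\|_{H^1}\le CY$. The equation for $U$
says that $(\pL_1\psi_0,w)=q(U,w)$ for all $w\in Q$. Hence $a-b^2=c_0$ and, by the
Cauchy--Schwarz inequality, $|(\pL_1\psi_0,v)|\le bY$. Together with (A1) and
Lemma~\ref{lm:form} this gives
\begin{align*}
h^t[u]&=|\zeta|^2(\pL(t)\psi_0,\psi_0)+2\RE\big(\zeta(\pL(t)\psi_0,v)\big)+q[v]+\ell^t[v]\\
&\ge aX^2-2bXY+Y^2-C|t|(X^2+Y^2).
\end{align*}
The form $aX^2-2bXY+Y^2=c_0X^2+(Y-bX)^2$ is positive definite by (A2). Thus
$h^t[u]\ge c(X^2+Y^2)$ for small $|t|$. Finally,
$q[u]+t^2\|u\|^2=Y^2+X^2+t^2\|v\|^2\le C(X^2+Y^2)$.
\end{proof}

\subsection{Summation over the cells}
From now on $0<\e\le c_1:=\min\{1,t_1,\e_0\}$. For a block $G$ define
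$h_G(u,v):=\sum_{k\in G}h^{\e\omega_k}(u_k,v_k)$ on $Q_G$. By Lemma~\ref{lm:cell},
\begin{equation}\label{eq:comp}
h_G[u]\ge c\Big(q_G[u]+\e^2\sum_{k\in G}\omega_k^2\|u_k\|^2\Big).
\end{equation}
In view of the bound in Lemma~\ref{lm:form}, $h_G[u]+\|u\|^2$ is therefore equivalent to
$\|u\|_{H^1}^2$, uniformly in $G$, $\e$ and $\omega$. In particular $h_G$ is closed.

For $G=\Gamma_{\alpha,N}$, Green's formula and Lemma~\ref{lm:form} give
$h_G(u,v)=((\HN-\Lambda_0)u,v)$ for $u$ in the domain of $\HN$ and $v\in Q_G$. The operator
associated with $h_G$ thus extends the self-adjoint operator $\HN-\Lambda_0$, and so equals
it. This makes \eqref{eq:comp} the precise version of \eqref{eq:intro2}.

\begin{lemma}\label{lm:block}
There is $\kappa\in(0,1]$ such that for every $L\ge1$, every block $G$ with sides at most
$L$ and every $u\in Q_G$,
\[
h_G[u]\ge\kappa\min\{\e^2,L^{-2}\}\,s_G\|u\|^2,\qquad\text{where}\quad
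s_G:=\frac1{|G|}\sum_{k\in G}\omega_k^2 .
\]
\end{lemma}

\begin{proof}
Let $\tau:=\min\{\e^2,L^{-2}\}$. Write $u=w+v$, where $w=w(x_{n+1})$ is the mean of $u$
over $x'$, so that $v\perp w$. A linear map depending only on $e_1,\dots,e_n$ takes the
base of $\Pi_G$ to a rectangle with sides at most $L$. The Poincar\'e inequality on this
rectangle gives $\|v\|^2\le CL^2\|\nabla_{x'}u\|^2$, whence $\tau\|v\|^2\le Cq_G[u]$. Since
$w=u-v$ has the same norm on every cell and $|\omega_k|\le1$,
\[
s_G\|u\|^2=\sum_{k\in G}\omega_k^2\|w_k\|^2+s_G\|v\|^2
\le2\sum_{k\in G}\omega_k^2\|u_k\|^2+3\|v\|^2 .
\]
Multiply by $\tau$ and apply \eqref{eq:comp}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:lower}]
Lemma~\ref{lm:block} with $G=\Gamma_{\alpha,N}$ and $L=N$ gives \eqref{eq:lower} for any
$c_2\le\kappa$. For use in Section~\ref{s:prob} we fix $c_2:=\kappa/18$.
\end{proof}

\section{Combes--Thomas estimates}\label{s:CT}

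\begin{proof}[Proof of Theorem~\ref{th:CT}]
Let $G=\Gamma_{\alpha,N}$, $0<\theta\le1$ and $\varphi(x):=\theta\dist(x,B_2)$. As
$\varphi$ is Lipschitz, multiplication by $\E^{\pm\varphi}$ preserves $Q_G$. We claim that
the form $r(w,z):=h_G(\E^{-\varphi}w,\E^{\varphi}z)-h_G(w,z)$ satisfies
\begin{equation}\label{eq:r}
|r(w,z)|\le C\theta\|w\|_{H^1}\|z\|_{H^1},\qquad
|\RE r(w,w)|\le C\theta^2\|w\|_{H^1}^2 .
\end{equation}
The contribution of the $k$th cell to $r$ does not change if a constant is subtracted from
$\varphi_k$. In estimating it we may therefore assume
$|\varphi_k|+|\nabla\varphi_k|\le C\theta$. Then the functions
$g_\pm:=\E^{\pm\varphi_k}-1$ are $O(\theta)$ in $W^{1,\infty}(\square)$, and
$g_++g_-=-g_+g_-$ is $O(\theta^2)$. With $t=\e\omega_k$, the contribution equals
\[
h^t(g_-w_k,z_k)+h^t(w_k,g_+z_k)+h^t(g_-w_k,g_+z_k).
\]
For $z=w$ the sum of the first two terms has the same real part as
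$h^t((g_++g_-)w_k,w_k)$. Since $h^t$ is uniformly bounded in the $H^1$ norm, summation over
$k$ proves \eqref{eq:r}.

Put $T:=\HN-\lambda$ and $p[w]:=\||T|^{1/2}w\|^2$ for $w\in Q_G$. Then
$\delta\|w\|^2\le p[w]$, and $h_G[w]\le p[w]+\|w\|^2$ because $\lambda\le\Lambda_0+1$. As
$\delta\le1$, it follows that
\begin{equation}\label{eq:p}
\|w\|_{H^1}^2\le C\big(h_G[w]+\|w\|^2\big)\le C\delta^{-1}p[w].
\end{equation}

Let $f\in L_2$ vanish outside $B_2$, and set $u:=T^{-1}f$, $w:=\E^\varphi u$ and
$z:=\sign(T)w$. Then $z\in Q_G$, $\|z\|=\|w\|$ and $p[z]=p[w]$. Since $\varphi=0$ on $B_2$,
\[
(f,z)=(Tu,\E^\varphi z)=h_G(\E^{-\varphi}w,\E^\varphi z)+(\Lambda_0-\lambda)(w,z)
=p[w]+r(w,z).
\]
By \eqref{eq:r} and \eqref{eq:p}, $|\RE r(w,z)|\le C\theta\delta^{-1}p[w]$. If
$\lambda<\lN$, then $z=w$ and the bound improves to $C\theta^2\delta^{-1}p[w]$. In either
case, for $\theta$ as in the theorem and $c_5$ small, it is at most $p[w]/2$. Hence
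$\delta\|w\|^2\le p[w]\le2\|f\|\,\|w\|$, and
\[
\|\chi_{B_1}u\|\le\E^{-\theta\dist(B_1,B_2)}\|w\|
\le\frac2\delta\,\E^{-\theta\dist(B_1,B_2)}\|f\|.\qedhere
\]
\end{proof}

\section{Probabilistic estimates}\label{s:prob}

We use Hoeffding's inequality \cite{Ho}: if $\xi_1,\dots,\xi_M$ are independent, take
values in $[0,1]$ and have mean $m$, then
$\PP(M^{-1}\sum_j\xi_j\le m-s)\le\E^{-2Ms^2}$ for every $s>0$.

\begin{proof}[Proof of Theorem~\ref{th:prob}]
Let $l:=\lceil K\rceil\le N$. Cut each edge of $\Gamma_{\alpha,N}$ into
$\lfloor N/l\rfloor$ pieces of length $l$, adding the remainder to the last piece. This
partitions $\Gamma_{\alpha,N}$ into at most $(N/K)^n$ blocks $G$, with sides between $K$
and $2l-1\le3K$. For each of them Hoeffding's inequality gives
\[
\PP(s_G\le m/2)\le\E^{-m^2|G|/2}\le\E^{-c_4K^n}.
\]
So, outside an event of probability at most $(N/K)^n\E^{-c_4K^n}$, every block has
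$s_G>m/2$. The form of $\HN-\Lambda_0$ is the sum of the forms $h_G$ applied to the
restrictions to $\Pi_G$. Outside that event, Lemma~\ref{lm:block} with $L=3K$ therefore
yields
\[
\lN-\Lambda_0\ge\frac\kappa9\min\{\e^2,K^{-2}\}\min_Gs_G>c_2m\min\{\e^2,K^{-2}\}.
\]
This proves \eqref{eq:probK}.

For $\e\in J_N$ take $K=N^{1/\gamma}$. Then $\e\le c_1/K\le1/K$, so the minimum is $\e^2$.
Since $m\ge(\EE|\omega_0|)^2$, we have $c_2m\e^2\ge c_2c_3^2N^{-1/2}=4N^{-1/2}$, and
\eqref{eq:probN} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:ILSE}]
By \eqref{eq:probN}, with the stated probability $\lN>\Lambda_0+4N^{-1/2}$. Then every
$\lambda\le\Lambda_0+\frac12N^{-1/2}$ lies below the spectrum, at distance greater than
$N^{-1/2}$. Apply Theorem~\ref{th:CT} with $\delta=N^{-1/2}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
By \eqref{eq:probK} with $K=1/\e$, with the stated probability
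$\lN>\Lambda_0+2c_6\e^2$. Apply Theorem~\ref{th:CT} with $\delta=c_6\e^2\le1$.
\end{proof}

\end{document}
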